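\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bp}{\bar p}

\begin{document}

\title{Beating the Square-Root Bound for $B_2$-Codes in Binary Adder Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two users of the binary adder channel can share a codebook precisely when it is a $B_2$-code, or Sidon set. Every set of $N$ words contains such a code of size $c\sqrt N$. It is shown that the exponent $1/2$ can be increased for any set of $N$ integer vectors in which the typical difference has at most $N^{1/2-\eta}$ representations, and that this threshold is sharp. As a consequence, for every relative weight $p\neq 1/2$ there are binary constant-weight $B_2$-codes whose rate exceeds both the algebraic bound $h(p)/2$ and the random coding bound. The corresponding statement for $q$-ary $\overline 2$-separable codes holds for all $q\geq 3$. For unrestricted binary codes, Lindstr\"om's rate $1/2$ is not improved, and an entropy inequality is proved which explains why this case is exceptional.
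\end{abstract}

\maketitle

\section{Introduction}

In the two-user \emph{binary adder channel}, each user sends a word of $\{0,1\}^d$ and the receiver sees the sum of the two words in $\Z^d$. Suppose that both users draw their words from one codebook $C$. The receiver can always recover the unordered pair of words if and only if
\[
u_1+u_2=u_3+u_4,\quad u_i\in C\qquad\Longrightarrow\qquad\{u_1,u_2\}=\{u_3,u_4\}.
\]
A subset of an abelian group with this property is a \emph{Sidon set}, and a Sidon set $C\subset\{0,1\}^d$ is a \emph{$B_2$-code}. Its \emph{rate} is $d^{-1}\log|C|$. All logarithms are binary unless a base is shown, and $h$ is the binary entropy function.

Lindstr\"om~\cite{L1} constructed $B_2$-codes of asymptotic rate $1/2$ in 1969, and no higher asymptotic rate is known. He later proved the upper bound $0.6$~\cite{L2}, which Cohen, Litsyn, and Z\'emor~\cite{CLZ} lowered to $0.5753$. Sima, Li, Shomorony, and Milenkovic~\cite{SLSM} introduced the version in which all codewords have weight $\lfloor pd\rfloor$, where $0<p<1$. Let $R(p)$ be the upper limit of the best rate of such codes as $d\to\infty$. A construction is given in \cite{SLSM}, and upper bounds on $R(p)$ appear in \cite{DF,SLSM}.

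There are two general ways of finding a Sidon set inside a given set $D$ of $N$ integer vectors. The first transfers an algebraic construction to $D$ and yields $c\sqrt N$ elements. This is the theorem of Koml\'os, Sulyok, and Szemer\'edi~\cite{KSS}. The second, used by Alon and Erd\H{o}s~\cite{AE}, samples at random and deletes one point from each collision. It yields $cN^{4/3}E^{-1/3}$ elements, where the \emph{energy} $E$ is the number of solutions of $u_1+u_2=u_3+u_4$ in $D$, so it is the better method only when $E$ is below $N^{5/2}$.

For constant-weight codes the first method gives $R(p)\geq R_{\text{alg}}=h(p)/2$, and the second gives a bound $R_{\text{rand}}$ which is written out in Section~\ref{sect:codes}. Table~\ref{boundtable} compares them with the bound $R_{\text{new}}$ proved here. The column $\alpha_1$ contains a parameter from which the last entry of each row can be recomputed. All rates in the table are rounded down.

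\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & $R_{\text{alg}}$ & $R_{\text{rand}}$ & $\alpha_1$ & $R_{\text{new}}$\\
\hline\hline
0.05 & 0.1431 & 0.1585 & 0.0324 & 0.1608\\
0.10 & 0.2344 & 0.2498 & 0.0640 & 0.2544\\
0.20 & 0.3609 & 0.3649 & 0.1260 & 0.3749\\
0.25 & 0.4056 & 0.4018 & 0.1560 & 0.4152\\
0.30 & 0.4406 & 0.4292 & 0.1840 & 0.4460\\
0.40 & 0.4854 & 0.4618 & 0.2300 & 0.4859\\
0.50 & 0.5000 & 0.4716 & 0.2500 & 0.5000\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{Lower bounds on the rate of $B_2$-codes of relative weight $p$.}
\label{boundtable}
\end{table}

The problem has several close relatives. When the users have separate codebooks, the maximum zero-error sum rate is known to lie between $1.3186$ and $1.4801$~\cite{Y}; see also \cite{Z}. In that setting, Balogh, Nguyen, \"Osterg{\aa}rd, White, and Wigal~\cite{BNOWW} showed that a code can be improved whenever one of its constituents has average weight different from $d/2$. Their theorem prompted the present work. The same exceptional weight appears here, although the mechanism is different. Over larger alphabets, $B_2$-codes generalize to the $\overline2$-separable codes used in fingerprinting \cite{B,GG,GFM,QWG}. For words of fixed weight the problem is close to that of union-free hypergraphs, where Frankl and F\"uredi~\cite{FF} found the right exponent by an algebraic construction.

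In additive combinatorics one asks when the Koml\'os--Sulyok--Szemer\'edi bound can be beaten. Shkredov~\cite{S} used higher energies to find subsets of size $N^{1/2+c}$ in which every nonzero difference has a bounded number of representations. These subsets need not be Sidon sets.

In this work, it is shown that a Sidon subset of size $N^{1/2+c}$ exists as soon as the \emph{typical} difference in $D$ has polynomially fewer than $\sqrt N$ representations. The energy, which measures the \emph{mean} number of representations, may be far above $N^{5/2}$. The words of relative weight $p$ satisfy this hypothesis for every $p\neq1/2$, and we obtain
\[
R(p)>\max\{R_{\text{alg}},R_{\text{rand}}\}\qquad\text{for all }p\neq 1/2 .
\]
The full cube lies exactly on the threshold. We therefore fall short of improving Lindstr\"om's bound for unrestricted codes, and we prove that the direct analogue of our construction cannot improve it.

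Section~\ref{sect:general} contains the general theorem. Section~\ref{sect:codes} applies it to constant-weight codes and separable codes, and then treats the balanced case. Section~\ref{sect:con} records what remains open.

\section{A General Existence Theorem}
\label{sect:general}

We begin with notation. Throughout this section, $D\subset\Z^d$ is a set of $N\geq 1$ points. For $v\in\mathbb{Q}^d$, put
\[
r(v):=|\{y\in D\colon y+v\in D\}|,\qquad\text{so that}\qquad E=\sum_v r(v)^2=\sum_{x,x'\in D}r(x'-x).
\]
The \emph{height} of a fraction $a/b$ in lowest terms is $\max\{|a|,|b|\}$. We write $\T=\mathbb{R}/\Z$, and $\|\cdot\|$ denotes the distance to the nearest integer.

The idea is as follows. Map $D$ to the plane $\F_Q^2$ by a random map which respects sums, and keep the points that land on a parabola. About $N/Q$ points are kept. The classical choice $Q\approx\sqrt N$ makes the map almost injective, so that the kept points inherit the Sidon property of the parabola. We take $Q$ much smaller. The map then has large fibres and the kept set is no longer automatically Sidon. However, the parabola still forces every collision to have the form $x'-x=y'-y$ with $x$ and $x'$ in a common fibre. Only about a $Q^{-2}$ fraction of all pairs share a fibre. Hence a sparse family of pairs is almost entirely avoided, even if it carries nearly all of the energy. The collisions that come from the other pairs are then deleted.

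The ingredients are known. Random projections to a torus were used by Ruzsa~\cite{R} to transfer solution-free sets, and Pach and Zakharov~\cite{PZ} combine a random parabola with deletion in their work on bi-Sidon sets. The new point is to allow large fibres. The following standard estimate describes the projection.

\begin{lemma}\label{lem:torus}
Let $\ell$ be a positive integer, let $v,w\in\Z^d$ be nonzero, and let $\theta$ be uniform in $\T^d$. The event $\|\theta\cdot v\|<1/(2\ell)$ has probability $1/\ell$. The probability that both $\|\theta\cdot v\|$ and $\|\theta\cdot w\|$ are less than $1/(2\ell)$ equals $\ell^{-2}$ if $v$ and $w$ are linearly independent. It is at most $\ell^{-1}(\ell^{-1}+H^{-1})$ if $w=\lambda v$ and $\lambda$ has height $H$.
\end{lemma}

\begin{proof}
The homomorphism $\theta\mapsto\theta\cdot v$ is onto $\T$, and for independent $v,w$ the homomorphism $\theta\mapsto(\theta\cdot v,\theta\cdot w)$ is onto $\T^2$. The images of $\theta$ are therefore uniform, which proves the first two claims.

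For the last claim, write $v=bu$ and $w=au$ with $u\in\Z^d$ and $\gcd(a,b)=1$. By symmetry we may assume $H=|b|$. The variable $\tau=\theta\cdot u$ is uniform. Given $b\tau$, it is uniform on a coset of $H^{-1}\Z/\Z$, and so is $a\tau$ because $\gcd(a,b)=1$. An arc of length $1/\ell$ contains at most $H/\ell+1$ of the $H$ points of such a coset.
\end{proof}

\begin{theorem}\label{thm:main}
Let $t\geq1$ and $L=\lceil\sqrt N/t\rceil+1$. Suppose that the ordered pairs of distinct points of $D$ are divided into \emph{good} and \emph{bad} pairs in such a way that
\begin{enumerate}
\item[(i)] there are at most $Nt^2$ bad pairs;
\item[(ii)] the sum of $r(x'-x)$ over the good pairs $(x,x')$ is at most $Nt^3$;
\item[(iii)] if $(x,x')$ is good, then $x+\lambda(x'-x)\notin D$ for every rational $\lambda\notin\{0,1\}$ of height at most $L$.
\end{enumerate}
Then $D$ contains a Sidon set of size at least $N/(768\,t)$.
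\end{theorem}

\begin{proof}
By Bertrand's postulate there is a prime $\ell$ with $3\sqrt t\leq\ell\leq6\sqrt t$. Put $Q=\ell^2$, so that $Q$ is odd and $9t\leq Q\leq36t$. Identify the additive group of $\F_Q^2$ with the subgroup $G=(\ell^{-1}\Z/\Z)^4$ of $\T^4$.

The parabola $\{(z,z^2)\colon z\in\F_Q\}$ is a Sidon set. Let $S\subset G$ be its image under a uniformly random invertible affine map of $\F_Q^2$. Then $S$ is a Sidon set of size $Q$. Since the affine group is $2$-transitive,
\begin{equation}\label{eq:S}
\Prob(g\in S)=Q^{-1},\qquad\Prob(g,g'\in S)\leq Q^{-2}\qquad\text{for distinct }g,g'\in G.
\end{equation}

Choose $\theta_1,\ldots,\theta_4\in\T^d$ and $\beta\in\T^4$ uniformly, independently of each other and of $S$, and define
\[
\psi(x)=(\theta_1\cdot x,\ldots,\theta_4\cdot x)+\beta .
\]
Call $x$ \emph{labelled} if there is a $g\in G$ such that every coordinate of $\psi(x)-g$ has norm less than $1/(4\ell)$. This $g$ is unique, and we denote it by $\varphi(x)$. Because $\beta$ is uniform, a given point is labelled with probability $1/16$ whatever the values of the $\theta_j$ are.

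Call a vector $v$ \emph{short} if $\|\theta_j\cdot v\|<1/(2\ell)$ for all four $j$. By Lemma~\ref{lem:torus}, a nonzero vector is short with probability $Q^{-2}$. Labelled points satisfy
\begin{align}
\varphi(x)=\varphi(x')\quad&\Longrightarrow\quad x'-x\text{ is short},\label{eq:short}\\
x+y'=x'+y\quad&\Longrightarrow\quad\varphi(x)+\varphi(y')=\varphi(x')+\varphi(y).\label{eq:hom}
\end{align}
Both statements follow from the triangle inequality. For \eqref{eq:hom}, note that an element of $G$ whose coordinates all have norm less than $1/\ell$ is zero.

Let $A$ be the set of labelled points $x\in D$ with $\varphi(x)\in S$. The event $x\in A$ has probability $1/(16Q)$ and is independent of $(\theta_1,\ldots,\theta_4)$. In particular,
\[
\mu:=\mathbb{E}|A|=\frac{N}{16Q}.
\]
We obtain $C$ from $A$ by deleting the point $x$ of every configuration of the following two types, in which $v=x'-x$.
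\begin{enumerate}
\item[(a)] A bad pair $(x,x')$ such that $x\in A$ and $v$ is short.
\item[(b)] A good pair $(x,x')$ and a point $y\in D\setminus\{x\}$ with $y+v\in D$, such that $x,y\in A$ and $v$ is short.
\end{enumerate}

We claim that $C$ is a Sidon set. Otherwise $x+y'=x'+y$ for some points of $C$ with $x\neq x'$ and $x\neq y$. By \eqref{eq:hom} and the Sidon property of $S$, the label $\varphi(x)$ equals $\varphi(x')$ or $\varphi(y)$. After exchanging the names of $x'$ and $y$ if necessary, we have $\varphi(x)=\varphi(x')$. Then $v=x'-x$ is short by \eqref{eq:short}, and $y+v=y'\in D$. So $x$ was deleted, under (a) if $(x,x')$ is bad and under (b) if it is good. This contradiction proves the claim.

It remains to count the deletions. By (i), the expected number of configurations of type (a) is at most
\[
Nt^2\cdot\frac1{16Q}\cdot\frac1{Q^2}\leq\frac{\mu}{81}.
\]

For type (b), fix a good pair $(x,x')$ and a point $y\in D\setminus\{x\}$ with $y+v\in D$, and put $w=y-x$. By \eqref{eq:S}, the configuration occurs with $\varphi(x)\neq\varphi(y)$ with probability at most $Q^{-2}\cdot\frac1{16}\cdot Q^{-2}$. If it occurs with $\varphi(x)=\varphi(y)$, then $w$ is short as well. Its total probability is therefore at most
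\begin{equation}\label{eq:typeb}
\frac1{16Q}\left(Q^{-3}+\Prob(v\text{ and }w\text{ are short})\right).
\end{equation}
If $v$ and $w$ are independent, the last probability is $Q^{-4}$. Suppose instead that $w=\lambda v$. Then $\lambda\neq0$ because $y\neq x$. Also $\lambda\neq1$, since otherwise $x+2v=y+v\in D$, contrary to (iii). As $x+\lambda v=y\in D$, condition (iii) shows that $\lambda$ has height $H>L$. By Lemma~\ref{lem:torus},
\[
\Prob(v\text{ and }w\text{ are short})\leq\ell^{-4}(\ell^{-1}+H^{-1})^4\leq8Q^{-4}+8Q^{-2}H^{-4}.
\]

Each $\lambda$ determines $y$. There are at most $4H$ rationals of height $H$, and
\[
\sum_{H>L}4H^{-3}\leq 2L^{-2}\leq 2t^2/N.
\]
Summing \eqref{eq:typeb} over the at most $r(v)$ choices of $y$ and using $Q\geq9$ thus gives at most
\[
\frac1{16Q}\left(\frac{2r(v)}{Q^3}+\frac{16t^2}{NQ^2}\right).
\]
We now sum over the at most $N^2$ good pairs. By (ii), the expected number of configurations of type (b) is at most
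\[
\mu\left(\frac{2t^3}{Q^3}+\frac{16t^2}{Q^2}\right)\leq\mu\left(\frac2{729}+\frac{16}{81}\right).
\]
Since $17/81+2/729<1/4$, we conclude that
\[
\mathbb{E}|C|\geq\frac{3\mu}4=\frac{3N}{64Q}\geq\frac N{768\,t}.\qedhere
\]
\end{proof}

Declaring every pair bad and taking $t=\sqrt N$ recovers the bound of Koml\'os, Sulyok, and Szemer\'edi. If no three points of $D$ are collinear, then declaring every pair good and taking $t=(E/N)^{1/3}$ recovers the energy bound. A division between these two extremes gives the criterion announced in the introduction.

\begin{corollary}\label{cor:typical}
Let $0<\eta\leq1/2$, and suppose that $r(x'-x)\leq N^{1/2-\eta}$ for all but at most $N^{2-\eta}$ pairs $(x,x')\in D^2$. Then $D$ contains a Sidon set of size at least $N^{1/2+\eta/8}/2304$.
\end{corollary}

\begin{proof}
Put $K=N^{\eta/8}/3$, so that the required size is $K\sqrt N/768$. If $K\leq1$, take $t=\sqrt N$ and declare every pair bad. Otherwise take $t=\sqrt N/K\geq 1$, so that $L\leq3K$. Declare a pair bad if $r(x'-x)>N^{1/2-\eta}$ or if it violates (iii). Condition (ii) holds because $t^3/N=\sqrt N/K^3\geq N^{1/2-\eta}$.

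To verify (i), first note that
\[
E\leq N^{2-\eta}\cdot N+N^2\cdot N^{1/2-\eta}\leq2N^{3-\eta}.
\]
Fix a rational $\lambda\notin\{0,1\}$, and let $n(z)$ be the number of pairs $(x,x')\in D^2$ with $(1-\lambda)x+\lambda x'=z$. Two applications of the Cauchy--Schwarz inequality give
\[
\Big(\sum_{z\in D}n(z)\Big)^2\leq N\sum_zn(z)^2=N\sum_ur(u)\,r\Big(\frac{\lambda-1}{\lambda}u\Big)\leq NE .
\]
At most $2L^2\leq18K^2$ nonzero rationals have height at most $L$. Since $N^{\eta/2}=81K^4$, the number of bad pairs is at most
\[
N^{2-\eta}+18\sqrt2\,K^2N^{2-\eta/2}\leq\frac{N^2}{K^2}\left(\frac1{6561}+\frac{18\sqrt2}{81}\right)\leq Nt^2.\qedhere
\]
\end{proof}

The threshold $N^{1/2}$ in Corollary~\ref{cor:typical} cannot be raised. Let $D$ be a random subset of $\{1,\ldots,n\}$ of density $n^{-1/3}$. With high probability $N\sim n^{2/3}$, and Chernoff's bound gives $r(v)=O(\sqrt N)$ for all $v\neq0$. Kohayakawa, Lee, R\"odl, and Samotij~\cite{KLRS} proved that, with high probability, the largest Sidon subset of this set has size $n^{1/3+o(1)}=N^{1/2+o(1)}$.

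\section{New Codes}
\label{sect:codes}

For a set $D\subset\{0,1\}^d$ with $N\geq2$ words, we classify pairs by their Hamming distance.

\vspace{3mm}
\begin{mdframed}
\textbf{Step 1}: For $1\leq j\leq d$, let $a_j$ be the largest number of words of $D$ at distance $j$ from a word of $D$. Let $b_j$ be the largest value of $r(v)$ over the vectors $v$ with $j$ nonzero entries.\\
\textbf{Step 2}: Compute $m=\max_j\min\{a_j^{1/2},(a_jb_j)^{1/3}\}$ and put $t=m\sqrt d$.\\
\textbf{Step 3}: Declare a pair at distance $j$ bad if $a_j\leq m^2$, and good otherwise.
\end{mdframed}
\vspace{3mm}

There are at most $Ndm^2=Nt^2$ bad pairs. A good distance $j$ has $a_jb_j\leq m^3$, so the sum in (ii) is at most $Ndm^3\leq Nt^3$. Condition (iii) holds because no three vertices of the cube are collinear. By Theorem~\ref{thm:main}, the set $D$ contains a $B_2$-code $C$ with
\begin{equation}\label{eq:recipe}
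|C|\geq\frac{N}{768\sqrt d\,\max_j\min\{a_j^{1/2},(a_jb_j)^{1/3}\}}.
\end{equation}
In the examples below, up to polynomial factors, the algebraic method divides $N$ by $\max_j a_j^{1/2}$ and random coding divides it by $\max_j(a_jb_j)^{1/3}$. Inequality \eqref{eq:recipe} lets us use the better of the two at each distance separately.

We shall need the standard estimates (see \cite{T})
\begin{equation}\label{eq:h}
4z(1-z)\leq h(z)\leq2\sqrt{z(1-z)}\qquad(0\leq z\leq1),
\end{equation}
the first of which is strict unless $z\in\{0,1/2,1\}$.

\subsection{Constant weight}

Complementing all words preserves the $B_2$ property, so we assume $0<p\leq1/2$. Write $\bp=1-p$, and for $0\leq\alpha\leq p$ put
\[
a(\alpha)=p\,h\Big(\frac\alpha p\Big)+\bp\,h\Big(\frac\alpha\bp\Big),\qquad
b(\alpha)=(1-2\alpha)\,h\Big(\frac{p-\alpha}{1-2\alpha}\Big),
\]
with $b(1/2)=0$ when $p=1/2$. The three bounds of Table~\ref{boundtable} are
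\[
R_{\text{alg}}=\frac{h(p)}2,\qquad
R_{\text{rand}}=h(p)-\max_\alpha\frac{a+b}3,\qquad
R_{\text{new}}=h(p)-\max_\alpha\min\Big\{\frac a2,\frac{a+b}3\Big\}.
\]

\begin{theorem}\label{thm:weight}
For $0<p\leq1/2$ we have $R(p)\geq R_{\mathrm{new}}>R_{\mathrm{rand}}$. If $p\neq1/2$, then $\sigma:=h(p)/2-2p\bp$ is positive and
\[
R_{\mathrm{new}}\geq\frac{h(p)}2+(p\bp\sigma)^2 .
\]
\end{theorem}

\begin{proof}
Let $D$ consist of all words of weight $k=\lfloor pd\rfloor$. Only even distances occur, and
\[
N=\binom dk,\qquad a_{2i}=\binom ki\binom{d-k}i,\qquad b_{2i}=\binom{d-2i}{k-i}\qquad(1\leq i\leq k).
\]
Uniformly in $i$, these numbers are $2^{h(p)d+o(d)}$, $2^{a(i/d)d+o(d)}$, and $2^{b(i/d)d+o(d)}$. Hence \eqref{eq:recipe} gives $R(p)\geq R_{\text{new}}$.

Next let $p\neq1/2$. Then $\sigma>0$ by \eqref{eq:h}. Write $\alpha=p\bp-\xi$. The quantity $h(p)-a(\alpha)$ is the relative entropy of $(p-\alpha,\alpha,\alpha,\bp-\alpha)$ with respect to $(p^2,p\bp,p\bp,\bp^2)$. These distributions are at total variation distance $2|\xi|$, so Pinsker's inequality gives
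\[
a(\alpha)\leq h(p)-8\xi^2 .
\]
By \eqref{eq:h} and the inequality of arithmetic and geometric means,
\[
b(\alpha)\leq2\sqrt{(p^2+\xi)(\bp^2+\xi)}\leq\frac\bp p(p^2+\xi)+\frac p\bp(\bp^2+\xi)=2p\bp+\frac{p^2+\bp^2}{p\bp}\,\xi .
\]
If $\xi\geq p\bp\sigma/2$, then $a/2\leq h(p)/2-(p\bp\sigma)^2$. If $\xi<p\bp\sigma/2$, then $b\leq2p\bp+\sigma/2=(h(p)-\sigma)/2$, and so $(a+b)/3\leq h(p)/2-\sigma/6$. Since $\sigma/6\geq(p\bp\sigma)^2$, the stated bound follows.

Finally we compare with $R_{\text{rand}}$. We have
\[
(a+b)'(\alpha)=2\log\frac{(p-\alpha)(\bp-\alpha)}{\alpha(1-2\alpha)},
\]
which has the sign of $3\alpha^2-2\alpha+p\bp$. Thus $a+b$ increases strictly up to $\alpha_*=(1-\sqrt{1-3p\bp})/3\in(0,p)$ and decreases strictly on $[\alpha_*,p]$. By continuity and compactness, it suffices to show that $a/2<(a+b)/3$, that is $a<2b$, at the single point $\alpha_*$.

Put $z=(p-\alpha_*)/(1-2\alpha_*)\in(0,1)$. The vanishing of the derivative says that $\alpha_*/(\bp-\alpha_*)=z$ and $\alpha_*/(p-\alpha_*)=1-z$. Define
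\[
f(z)=(1+z)\,h\Big(\frac z{1+z}\Big)=(1+z)\log(1+z)-z\log z .
\]
By convexity $(1+z)\log(1+z)\leq2z$ on $[0,1]$. Therefore
\begin{align*}
\frac{a(\alpha_*)}{1-2\alpha_*}&=(1-z)f(z)+zf(1-z)\\
&\leq4z(1-z)-z(1-z)\log z-z(1-z)\log(1-z)\\
&<4z(1-z)+h(z)\leq2h(z)=\frac{2b(\alpha_*)}{1-2\alpha_*}.\qedhere
\end{align*}
\end{proof}

The function $a$ increases on $[0,p\bp]$, and $a+b$ decreases on $[\alpha_*,p]$. Hence every $\alpha_1\in[\alpha_*,p\bp]$ satisfies
\[
R_{\text{new}}\geq h(p)-\max\Big\{\frac{a(\alpha_1)}2,\frac{a(\alpha_1)+b(\alpha_1)}3\Big\}.
\]
The last column of Table~\ref{boundtable} is obtained from this inequality.

\subsection{Larger alphabets}

A code in $\{1,\ldots,q\}^n$ is \emph{$\overline2$-separable} if an unordered pair of codewords $x,y$, possibly equal, is determined by the sets $\{x_i,y_i\}$, $1\leq i\leq n$. Replacing each letter by a unit vector of $\Z^q$ turns this condition into the $B_2$ property in $\{0,1\}^{qn}$. Let $R_q$ be the upper limit of $n^{-1}\log_q|C|$ over the largest such codes $C$. For $0\leq\delta\leq1$, put
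\[
a(\delta)=h(\delta)+\delta\log(q-1),\qquad b(\delta)=(1-\delta)\log q .
\]

\begin{theorem}\label{thm:qary}
For every $q\geq3$,
\[
R_q\geq1-\frac1{\log q}\max_\delta\min\Big\{\frac a2,\frac{a+b}3\Big\}>\max\Big\{\frac12,\ 1-\frac{\log_q(2q-1)}3\Big\}.
\]
\end{theorem}

\begin{proof}
Let $D\subset\{0,1\}^{qn}$ be the image of $\{1,\ldots,q\}^n$. Then $N=q^n$, $a_{2i}=\binom ni(q-1)^i$, and $b_{2i}=q^{n-i}$. The first inequality follows from \eqref{eq:recipe}.

The function $a$ attains its maximum $\log q$ only at $\delta=1-1/q$. There $b=(\log q)/q<a/2$, so $(a+b)/3<a/2$. The function $a+b$ attains its maximum $\log(2q-1)$ only at $\delta=(q-1)/(2q-1)<1/2$. There $a\leq\log q<2b$, so $a/2<(a+b)/3$. Thus the continuous function $\min\{a/2,(a+b)/3\}$ is everywhere smaller than both $(\log q)/2$ and $\log(2q-1)/3$, and so is its maximum.
\end{proof}

The two terms on the right are the algebraic bound and the random coding bound. For $q=3,4,5$ the larger of them is $0.5116$, $0.5321$, $0.5449$, respectively. Evaluating as in the previous subsection at $\delta=0.52$, $0.538$, $0.55$ gives
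\[
R_3\geq0.5205,\qquad R_4\geq0.5378,\qquad R_5\geq0.5493 .
\]
A further lower bound for $q>5$ is reported in \cite{QWG}. We have not compared Theorem~\ref{thm:qary} with it.

\subsection{The balanced case}

In the full cube a typical difference has about $d/2$ zero entries, and hence $N^{1/2+o(1)}$ representations. So Corollary~\ref{cor:typical} narrowly fails to apply. One could hope to recover a gain by replacing the random projection with a carefully chosen homomorphism. The next lemma is the obstruction to this.

\begin{lemma}\label{lem:entropy}
Let $\varphi$ be a homomorphism from $\Z^d$ to an abelian group $G$. Let $X$ be uniform in $\{0,1\}^d$ and, given $X$, let $X'$ be uniform among the words with $\varphi(X')=\varphi(X)$. Then the conditional entropy satisfies $H(X\mid X'-X)\geq d/2$.
\end{lemma}

\begin{proof}
Put $V=X'-X$, and let $X_{-i}$ be $X$ with its $i$th coordinate removed. By the chain rule, and since conditioning reduces entropy, it suffices to show that $H(X_i\mid X_{-i},V)\geq1/2$ for each $i$.

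Let $e$ be the image of the $i$th unit vector under $\varphi$. For $g\in G$, let $n(g)$ be the number of words $x$ with $x_i=0$ and $\varphi(x)=g$. The possible values of $(X_{-i},V)$ with $V_i=0$ correspond to ordered pairs of such words with a common value $g$. There are $n(g)^2$ of them for each $g$. Each occurs together with $X_i=0$, respectively $X_i=1$, with probability
\[
\pi_0=\frac{2^{-d}}{n(g)+n(g-e)},\qquad\text{respectively}\qquad\pi_1=\frac{2^{-d}}{n(g)+n(g+e)} .
\]
By \eqref{eq:h}, its contribution to the conditional entropy is
\[
(\pi_0+\pi_1)\,h\Big(\frac{\pi_0}{\pi_0+\pi_1}\Big)\geq\frac{4\pi_0\pi_1}{\pi_0+\pi_1}=\frac{2^{2-d}}{2n(g)+n(g-e)+n(g+e)} .
\]
Since $\sum_gn(g)=2^{d-1}$, the Cauchy--Schwarz inequality gives
\[
H(X_i\mid X_{-i},V)\geq\sum_{g\colon n(g)>0}\frac{2^{2-d}\,n(g)^2}{2n(g)+n(g-e)+n(g+e)}\geq2^{2-d}\,\frac{(2^{d-1})^2}{4\cdot2^{d-1}}=\frac12.\qedhere
\]
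\end{proof}

\begin{theorem}\label{thm:barrier}
Let $\varphi$ be a homomorphism from $\Z^d$ to a finite abelian group $G$, let $S\subset G$ be a nonempty Sidon set, and let $0<\varepsilon<1$. For $g\in G$, put
\[
D_g=\{x\in\{0,1\}^d\colon\varphi(x)+g\in S\}.
\]
Suppose that there are $B_2$-codes $C_g\subset D_g$ with $\sum_g|C_g|\geq(1-\varepsilon)\sum_g|D_g|$. Then the average size of the sets $D_g$ is at most
\[
2^{d/2+1}\max\{\varepsilon^{-1/2},2^{3\varepsilon d}\}.
\]
\end{theorem}

\begin{proof}
The average size is $2^d|S|/|G|$. A Sidon set has $|S|\leq2\sqrt{|G|}$, so the claim holds if $|G|\geq\varepsilon2^d$. Assume that $|G|<\varepsilon2^d$.

Take $X$ and $X'$ as in Lemma~\ref{lem:entropy}, and put $V=X'-X$. Choose $s\in S$ uniformly and independently, and let $\Gamma=s-\varphi(X)$. Each of $(X,\Gamma)$ and $(X',\Gamma)$ is uniform on the pairs $(x,g)$ with $x\in D_g$. So each of the events $X\notin C_\Gamma$ and $X'\notin C_\Gamma$ has probability at most $\varepsilon$. Moreover,
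\[
\Prob(V=0)=2^{-d}\,|\varphi(\{0,1\}^d)|<\varepsilon .
\]
Outside these three events $(V,\Gamma)$ determines $X$, because a nonzero difference has at most one representation in $C_\Gamma$. By Fano's inequality, $H(X\mid V,\Gamma)\leq1+3\varepsilon d$. Also
\[
I(X;\Gamma\mid V)\leq H(\Gamma)-H(\Gamma\mid X,V)\leq\log|G|-\log|S| .
\]
Adding these two bounds and applying Lemma~\ref{lem:entropy} gives $d/2\leq\log(|G|/|S|)+1+3\varepsilon d$, as required.
\end{proof}

\section{Conclusion}
\label{sect:con}

The algebraic and the probabilistic constructions of Sidon sets can be applied to the same set, with each handling the differences for which it is better suited. For two users sharing a codebook, the combination is strictly better than either method at every relative weight other than $1/2$, and for separable codes over every nonbinary alphabet. The proofs are existence proofs and do not give explicit codes.

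Whether unrestricted binary $B_2$-codes can have asymptotic rate above $1/2$ remains open. Theorem~\ref{thm:weight} shows that no square-root upper bound holds at any other weight, so a proof that $1/2$ is optimal would have to use balance in an essential way. Theorem~\ref{thm:barrier} shows that a higher rate cannot be reached by pulling back the translates of a Sidon set to the whole cube and deleting a vanishing proportion of the words. It does not rule out constructions that use exceptional translates or discard most of each fibre.

\end{document}
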